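\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{mathptmx, amsmath, amsthm, amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}{Result}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\EJR}{\mathrm{EJR}}
\newcommand{\cP}{\mathsf{P}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\CC}{\mathsf{CC}}
\newcommand{\polyL}{\mathsf{polyL}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\EXP}{\mathsf{EXP}}

\begin{document}

\title{Lower Bounds for Extended Justified Representation\\ in Parallel and Streaming Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An approval-based committee election asks for $k$ candidates that represent $n$ voters, each of whom approves a subset of the candidates. A standard requirement is extended justified representation (EJR): whenever $\ell n/k$ voters agree on $\ell$ candidates, one of these voters approves $\ell$ winners. Several polynomial-time rules meet this requirement, and one of them, the Method of Equal Shares, is known to be $\cP$-hard (Fitzsimmons, Hassan and Hemaspaandra, 2025). We show that \emph{every} rule satisfying EJR is inherently sequential, in two models.
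\begin{enumerate}
\item \emph{Parallel Model.} Finding an EJR committee is complete for $\cP$ under polylogarithmic-space reductions. Hence no EJR rule is computable in $\NC$ unless $\PSPACE=\EXP$. Under logarithmic-space reductions, the problem is hard for $\CC$, the class of stable marriage.
\item \emph{Set Streaming Model.} When the candidates arrive in a stream, $k^{\Omega(1)}$ passes are necessary, even for randomized algorithms with $2^{k^{c}}$ bits of space, for some constant $c>0$. This bound is unconditional.
\end{enumerate}
The results apply to all stronger axioms, including the core. For every fixed $\gamma\in(0,1]$, they continue to hold if a group that deserves $\ell$ winners is only promised more than $\ell-\ell^{1-\gamma}$. For this relaxation the number of passes required is $k^{\Theta(\gamma)}$.
\end{abstract}

\section{Introduction}

\paragraph{Background.}
An \emph{approval-based committee election} consists of $n$ voters, $m$ candidates, the set of voters who approve each candidate, and a committee size $k$. Much of the research on these elections concerns proportionality: a group of voters with common interests should receive a share of the seats that reflects its size~\cite{LS23}. Aziz et al.~\cite{ABC17} formalized this as \emph{extended justified representation} (EJR). A group deserves $\ell$ seats if it has at least $\ell n/k$ members and they approve $\ell$ common candidates. EJR requires some member of each such group to approve at least $\ell$ winners.

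An EJR committee always exists, and it can be found in polynomial time by local search~\cite{AEH18}, by the Method of Equal Shares~\cite{PS20}, or by the Greedy Justified Candidate Rule~\cite{BP23}. Each of these algorithms makes a long sequence of choices, every one of which depends on the earlier ones.

\paragraph{Parallel Computation.}
For very large elections one would prefer a rule in $\NC$, that is, one computable in polylogarithmic time on polynomially many processors. Lackner and Skowron~\cite[Q20]{LS23} asked which polynomial-time rules are inherently sequential. Fitzsimmons, Hassan and Hemaspaandra~\cite{FHH25} proved that the Method of Equal Shares is $\cP$-hard, as are sequential Phragm\'en, Greedy Monroe and sequential Thiele rules.

Such results concern the committee that a particular rule selects. They leave open whether a different rule could achieve EJR in parallel. This distinction matters elsewhere: the greedy maximal independent set is $\cP$-hard to compute~\cite{GHR95}, yet some maximal independent set can be found in $\NC$~\cite{Lub86}. In fact, the basic reduction for Equal Shares in~\cite{FHH25} starts from the greedy independent set problem, and in the elections it produces, any maximal independent set yields an EJR committee.

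\paragraph{Data Streams.}
A second measure of sequentiality is the number of passes that a small-space algorithm makes over its input. If we identify each candidate with its set of supporters, an election is an input in the set streaming model~\cite{SG09}. The rule of Brill and Peters~\cite{BP23} can be run in this model with $k$ passes and space nearly linear in $n+k$. Greedy algorithms for covering problems can usually be compressed to logarithmically many passes~\cite{CW16,MV19}, and one may ask for the same here.

\subsection{Our Results, Approach, and Related Work}

We show that neither kind of speed-up is available, whichever rule is used. Our bounds hold for a weakening of EJR. For $\gamma\in(0,1]$, a committee satisfies $\EJR_\gamma$ if every group that deserves $\ell$ seats has a member who approves more than $\ell-\ell^{1-\gamma}$ winners. Thus $\EJR_1$ is EJR, and smaller values of $\gamma$ give weaker axioms. Throughout, $\gamma$ is a fixed constant.

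For the parallel model we prove the following.

\begin{result}[Hardness for Parallel Model]\label{res:p}
Finding an $\EJR_\gamma$ committee is complete for $\cP$ under polylogarithmic-space reductions. If some rule in $\NC$ satisfies $\EJR_\gamma$, then every problem in $\cP$ can be solved in polylogarithmic space, and $\PSPACE=\EXP$.
\end{result}

The formal statement is Theorem~\ref{thm:parallel}. It covers all EJR rules at once, with any tie-breaking. In particular it covers every rule that satisfies EJR+~\cite{BP23}, full justified representation~\cite{PPS21} or core stability~\cite{ABC17,BGP26}, since each of these implies EJR.

The difficulty is that an election usually has many EJR committees. A group is content as soon as one member is well represented, and seats saved in one part of the election can be spent in any other part. A reduction must therefore leave almost no seat to spare. We achieve this with what we call the \emph{bloc election} of a linear system $Bz=b$. Each row of the system is represented by blocs of identical voters, and the blocs come in many sizes. The sizes are distributed so that the number of seats needed for EJR is bounded below by a strictly convex function. If the system has a nonnegative solution, the minimum of this function is nearly $k$. Every EJR committee is then close to the minimizer, and its seat counts approximately solve the system.

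The accuracy obtained in this way is inverse polynomial. That is too coarse for the usual encoding of a circuit as a linear program, in which errors can double at every gate. We instead use a linear program that describes an interactive proof for the value of the circuit. This step has quasi-polynomial size, so Result~\ref{res:p} rests on a stronger assumption than $\cP\ne\NC$. For a subclass of $\cP$ we also give a reduction of polynomial size.

\begin{result}[Hardness under Logarithmic-Space Reductions]\label{res:cc}
Finding an $\EJR_\gamma$ committee is $\CC$-hard under logarithmic-space reductions. If some rule in $\NC$ satisfies $\EJR_\gamma$, then stable marriage is in $\NC$.
\end{result}

This is also part of Theorem~\ref{thm:parallel}. In the streaming model, no complexity assumption is needed.

\begin{result}[Pass Complexity in Set Streaming Model]\label{res:stream}
There is an absolute constant $c>0$ such that no randomized algorithm finds an $\EJR_\gamma$ committee with $k^{c\gamma}$ passes and $2^{k^{c\gamma}}$ bits of space, even when $n=k$. On the other hand, $O(k^\gamma)$ passes suffice for a deterministic algorithm that stores $O(n\log k)$ bits and $k$ candidate IDs.
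\end{result}

We prove this in Section~\ref{sec:stream}. The upper bound is a simple variant of the rule in~\cite{BP23}, included to show that the exponent must be proportional to $\gamma$. For the lower bound, we apply the bloc election to a linear system that encodes pointer chasing. The hard instances have exponentially many candidates, as an exponential space bound requires, so the number of passes is polynomial in $k$ and $n$ but not in $m$.

\section{Further Related Work}

\paragraph{Complexity of proportionality.}
Becker, Greger and Peters~\cite{BGP26} recently proved that the core is never empty and that a core committee can be found in polynomial time. Some other requirements are intractable even sequentially. Neoh and Teh~\cite{NT26} showed that finding a committee in the Droop core+ is $\mathsf{PLS}$-complete, and Dong~\cite{Don26} showed that it is $\mathsf{NP}$-hard to combine justified representation with Pareto optimality. All our hard instances are party-approval elections, a special case introduced by Brill et al.~\cite{BGPSW20}.

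\paragraph{Elections in streams.}
Dey, Talmon and van Handel~\cite{DTH17} studied streams of voters. Do et al.~\cite{DHLS22} studied candidates that arrive online and must be accepted or rejected at once, in which case EJR can be guaranteed only up to a logarithmic factor. Our algorithms may revise their choices and reread the input.

\paragraph{Interactive proofs.}
Space-bounded public-coin proof systems correspond to Markov decision processes, and thus to linear programs; see the survey by Condon~\cite{Con93}. Fortnow and Lund~\cite{FL93} gave such proof systems for $\cP$ with verifier space $o(\log^2 s)$ on inputs of size $s$. We include a short protocol with space $O(\log^2 s)$. It uses multilinear extensions and the merging of claims along a curve, both standard since~\cite{LFKN92,BFL91}.\footnote{Goldwasser, Kalai and Rothblum~\cite{GKR15} give a logarithmic-space verifier for $\cP$. Its challenges are drawn after prover messages that are too long to fit in a state of logarithmic size. It therefore does not directly give a polynomial-size game in the sense of Section~\ref{sec:games}, and we do not use it.}

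\paragraph{Lower bounds from pointer chasing.}
Pointer chasing~\cite{NW93,Yeh20} is the usual source of multi-pass lower bounds. Chakrabarti and Wirth~\cite{CW16} combined it with sets defined by low-degree polynomials to prove lower bounds for set cover. We also represent pointers by polynomials.

\section{Preliminaries}

The voters are $[n]=\{1,\ldots,n\}$, and $N_c\subseteq[n]$ is the set of voters who approve candidate $c$. A \emph{committee} is a set $W$ of at most $k$ candidates. Filling any unused seats preserves the axioms below. The \emph{utility} of voter $i$ is $|\{c\in W: i\in N_c\}|$. For an integer $\ell\ge1$, a group $S\subseteq[n]$ is \emph{$\ell$-cohesive} if $|S|\ge \ell n/k$ and $S\subseteq N_c$ for at least $\ell$ candidates $c$. The committee satisfies $\EJR_\gamma$ if, for every $\ell$, every $\ell$-cohesive group contains a voter with utility greater than $\ell-\ell^{1-\gamma}$. In a \emph{party-approval election}, the candidates are divided into \emph{parties}, each consisting of $k$ candidates with the same supporters.

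A reduction from a decision problem to the problem of finding a committee has two parts. The first builds an election, and the second recovers the answer from \emph{any} $\EJR_\gamma$ committee of that election. We write $\polyL$ for deterministic polylogarithmic space. Functions in (uniform) $\NC$ are computable in polylogarithmic space, and logarithmic-space functions are in $\NC$~\cite{GHR95}.

We reduce from three problems. In the \emph{circuit value problem}, we are given gates $1,\ldots,s$, each a constant or the NAND of two earlier gates, and we ask whether gate $s$ has value $1$. This problem is $\cP$-complete under logarithmic-space reductions~\cite{GHR95}.

A \emph{comparator circuit} has a set of wires with given initial bits, followed by a sequence of gates. Each gate acts on two wires, placing the AND of their bits on one and the OR on the other. The \emph{comparator circuit value problem} asks whether a designated output wire ends with the bit $1$. The problems that reduce to it in logarithmic space form the class $\CC$. This class contains the decision versions of stable marriage and of greedy maximal matching, and it is conjectured not to be contained in $\NC$~\cite{MS92,CFL14}.

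In \emph{pointer chasing}, Alice holds $f_A\colon[K]\to[K]$ and Bob holds $f_B\colon[K]\to[K]$. Let $f_t=f_A$ for odd $t$ and $f_t=f_B$ for even $t$. Set $x_0=1$ and $x_t=f_t(x_{t-1})$.

\begin{theorem}[Pointer Chasing~\cite{Yeh20}]\label{thm:pc}
A public-coin protocol that sends at most $T-2$ messages and computes the parity of $x_T$ with probability at least $2/3$ must communicate $\Omega(K/T)-O(T\log K)$ bits.
\end{theorem}

Finally, $e_i$ denotes a standard unit vector, $\one$ the all-ones vector, and $\|\cdot\|$ the Euclidean norm.

\section{Parallel Model}\label{sec:parallel}

All our reductions pass through one kind of linear system. A \emph{program} with parameters $(h,a,d,M)$ is an integer matrix $A$ with $h$ rows, whose columns are distinct, nonzero, and of $\ell_1$-norm at most $d$. Here $a\in\{0,1\}^h$, and $d\ge2$ and $M\ge1$ are integers. The program is
\begin{itemize}
\item \emph{solvable} if $Ay=a$ for some real vector $y\ge0$ with $\|y\|_1\le M$;
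\item \emph{far} if $\|Ay-a\|_1\ge1/2$ for every real vector $y\ge0$.
\end{itemize}
When a construction lists the same column several times, we keep one copy; this affects neither property. To show that a program is far, it is enough to find a vector $\phi$ with
\begin{equation}\label{eq:cert}
\phi\in[-1,1]^h,\qquad \phi^{\top}A\le0,\qquad \phi^{\top}a\ge1/2,
\end{equation}
because then $\|Ay-a\|_1\ge\phi^\top(a-Ay)\ge1/2$ for all $y\ge0$.

The main step is the first of the next two lemmas. We prove both after deriving the theorem.

\begin{lemma}\label{lem:main}
For every program there are a party-approval election and a test on its committees with the following properties.
\begin{enumerate}
\item[(a)] If the program is solvable, every $\EJR_\gamma$ committee passes the test. If it is far, no committee passes.
\item[(b)] We have $d\le n=k\le(dhM)^{C/\gamma}$ for an absolute constant $C$, and $m\le k^{d+1}$. Candidate IDs have $O(d\log k)$ bits.
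\item[(c)] The voters and the test depend only on the parameters, and the test reads only the IDs of the winners. The candidates are partitioned into one set that depends only on the parameters and, for each column of $A$, one set that depends only on that column and the parameters.
\item[(d)] If $d$ is constant and $M$ is given in unary, the election and the test are computable in logarithmic space.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:circuits}
Given a circuit with $s$ gates, one can compute in space $O(\log^2 s)$ a program with $d=4$ and $M$ in unary that is solvable if the output is $1$ and far if the output is $0$. For a comparator circuit, such a program can be computed in logarithmic space.
\end{lemma}

\begin{theorem}\label{thm:parallel}
Consider the problem of finding an $\EJR_\gamma$ committee, either in all elections or only in party-approval elections with $n=k$.
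\begin{enumerate}
\item The circuit value problem reduces to it in space $O(\log^2 s)$. It can be solved in polylogarithmic space if and only if $\cP\subseteq\polyL$. If it can be solved in $\NC$, then $\PSPACE=\EXP$.
\item The comparator circuit value problem reduces to it in logarithmic space. If it can be solved in $\NC$, then $\CC\subseteq\NC$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both reductions compose Lemma~\ref{lem:circuits} with Lemma~\ref{lem:main}: the circuit outputs $1$ exactly when the committee passes the test. This gives the second statement.

For a general circuit, the program and the election have size $2^{O(\log^2 s)}$, so the reduction uses space $O(\log^2 s)$. Suppose that a committee can be found in space $O(\log^j N)$ on elections of size $N$, where $j\ge1$. Composing the algorithms, and recomputing intermediate bits whenever they are needed, we evaluate the circuit in space $O(\log^{2j}s)$. Hence $\cP\subseteq\polyL$.

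Conversely, suppose that $\cP\subseteq\polyL$, and fix a polynomial-time EJR rule. Deciding whether this rule elects a given candidate is a problem in $\cP$, so we can list its winners in polylogarithmic space.

Lastly, an $\NC$ algorithm gives a polylogarithmic-space algorithm, and so $\cP\subseteq\polyL$. A language in $\EXP$, padded to exponential length, lies in $\cP$. A polylogarithmic-space algorithm for the padded language decides the original one in polynomial space.
\end{proof}

We now turn to the two lemmas. Section~\ref{sec:bloc} proves Lemma~\ref{lem:main}. Section~\ref{sec:games} turns games into programs, and Section~\ref{sec:circuits} proves Lemma~\ref{lem:circuits}.

\subsection{The Bloc Election and its Analysis}\label{sec:bloc}

Let $d\ge2$. Let $B$ be a nonnegative integer matrix with distinct columns, each of which sums to $d$. Let $b$ be a vector of positive integers, one for each row of $B$. Put
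\[
\beta=\sum_v b_v,\qquad L=d\,(14\beta)^{3\lceil1/\gamma\rceil},\qquad \Lambda=\frac{dL^3}{3}.
\]
The \emph{bloc election} of $(B,b)$ is defined as follows.
\begin{itemize}
\item The voters are partitioned into \emph{blocs}. For each row $v$ and each pair $(i,i')\in[L]^2$, row $v$ has $b_v$ blocs of $\min(i,i')$ voters each.
\item The \emph{type} of a set of blocs is the vector that counts its blocs in each row. For every set of $d$ blocs whose type is a column of $B$, there is one party, approved by exactly the voters in these blocs.
\item The committee size $k$ equals the number of voters $n$.
\end{itemize}
For every integer $0\le x\le L$, row $v$ has exactly $b_v(L-x)^2$ blocs of size greater than $x$. Summing over $x$ and $v$ gives
\begin{equation}\label{eq:k}
k=n=\beta\sum_{i=1}^L i^2\le\beta\left(\frac{L^3}{3}+L^2\right).
\end{equation}

Fix a committee $W$. All voters in a bloc have the same utility, which we call the utility of the bloc. Let $U_v$ be the sum of the utilities of the blocs in row $v$, each bloc counted once. A winner adds the type of its party to the vector $U$. Therefore $U$ is a nonnegative combination of the columns of $B$, and by~\eqref{eq:k},
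\begin{equation}\label{eq:budget}
\sum_v U_v=d\,|W|\le\beta(\Lambda+dL^2).
\end{equation}

\begin{theorem}\label{thm:bloc}
Suppose that $Bz=b$ has a real solution $z\ge0$. If $W$ satisfies $\EJR_\gamma$, then $\|U/\Lambda-b\|_1<1/2$.
\end{theorem}

Here is the idea, for exact EJR. Let $\sigma_v(t)$ be roughly the size of the largest bloc in row $v$ with utility at most $t$. Since each voter is worth one seat, these sizes add up to at most $t$ along every column. A solution of $Bz=b$ then shows that their weighted average over the rows is at most $t/d$. About $b_v(L-\sigma_v(t))^2$ blocs of row $v$ are larger, and so must have utility above $t$. By convexity, the cheapest profile is $\sigma_v(t)=t/d$ for all $v$. That profile already uses nearly all $k$ seats, so the committee cannot move far from it.

Formally, for an integer $t\ge0$, let $\sigma_v(t)$ be the $d$th largest size, counted with multiplicity, among the blocs of row $v$ with utility at most $t$. If there are fewer than $d$ such blocs, let $\sigma_v(t)=0$. Put $\Delta=dL^{1-\gamma}$. The next two lemmas assume the hypotheses of Theorem~\ref{thm:bloc}.

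\begin{lemma}\label{lem:average}
For every $t\ge0$, we have $\sum_v b_v\sigma_v(t)\le\beta(t+\Delta)/d$.
\end{lemma}

\begin{proof}
We first show that every column $j$ satisfies
\begin{equation}\label{eq:column}
\sum_v B_{vj}\,\sigma_v(t)\le t+\Delta.
\end{equation}
In each row $v$ with $\sigma_v(t)>0$, choose $B_{vj}$ blocs of utility at most $t$ and size at least $\sigma_v(t)$. This is possible because $B_{vj}\le d$. Let $S$ be the union of the chosen blocs and let $\ell=|S|$. Then $\sum_vB_{vj}\sigma_v(t)\le\ell\le\min(dL,k)$, and we may assume that $\ell\ge1$.

Every row has at least $L^2\ge d$ blocs, so the chosen blocs extend to a set whose type is column $j$. All of $S$ approves the $k$ candidates of the corresponding party. As $n=k$, the group $S$ is $\ell$-cohesive. Its members have utility at most $t$, so $\ell<t+\ell^{1-\gamma}\le t+\Delta$. This proves~\eqref{eq:column}.

Adding the rows of $Bz=b$ gives $\sum_jz_j=\beta/d$. The lemma follows by multiplying~\eqref{eq:column} by $z_j$ and summing over $j$.
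\end{proof}

Define vectors $g$ and $g_v$ in $\RR^{dL}$, indexed by $t=0,\ldots,dL-1$, by
\[
g(t)=L-t/d,\qquad g_v(t)=L-\sigma_v(t).
\]

\begin{lemma}\label{lem:cost}
For every row $v$, we have $U_v\ge b_v\left(\|g_v\|^2-dL^2\right)$.
\end{lemma}

\begin{proof}
Row $v$ has $b_v\,g_v(t)^2$ blocs of size greater than $\sigma_v(t)$. By the definition of $\sigma_v(t)$, fewer than $d$ of them have utility at most $t$. Hence
\[
U_v\ \ge\ \sum_{t=0}^{dL-1}\bigl|\{\text{blocs of row $v$ with utility greater than $t$}\}\bigr|\ \ge\ b_v\|g_v\|^2-d^2L .
\]
Now use $d\le L$ and $b_v\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bloc}]
We bound the three terms in the identity
\begin{equation}\label{eq:identity}
\sum_vb_v\|g_v-g\|^2=\sum_vb_v\|g_v\|^2-\beta\|g\|^2+2\sum_vb_v\langle g,\,g-g_v\rangle .
\end{equation}
Lemma~\ref{lem:cost} and~\eqref{eq:budget} give $\sum_vb_v\|g_v\|^2\le\beta(\Lambda+2dL^2)$. Next, $\|g\|^2=\sum_{i=1}^{dL}(i/d)^2\ge\Lambda$. Finally, $0\le g(t)\le L$, so Lemma~\ref{lem:average} gives
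\[
\sum_vb_v\langle g,\,g-g_v\rangle=\sum_{t=0}^{dL-1}g(t)\sum_vb_v\left(\sigma_v(t)-\frac td\right)\le dL\cdot L\cdot\frac{\beta\Delta}{d}=\beta\Delta L^2 .
\]
Put $\eta=1/(15\beta)$. Substituting into~\eqref{eq:identity}, and using $d\le\Delta$ and $L^\gamma\ge(14\beta)^3\ge 12\cdot 15^2\beta^3$, we get
\[
\sum_vb_v\|g_v-g\|^2\le4\beta\Delta L^2=12\beta L^{-\gamma}\Lambda\le\eta^2\Lambda .
\]
By the triangle inequality, $\|g_v\|\ge(1-\eta)\sqrt\Lambda$ for every $v$. Also $dL^2=3\Lambda/L\le\eta\Lambda$. Thus Lemma~\ref{lem:cost} and~\eqref{eq:budget} yield
\[
U_v/\Lambda\ge(1-3\eta)\,b_v\quad\text{for all }v,\qquad\qquad\sum_vU_v/\Lambda\le(1+\eta)\beta .
\]
It follows that
\[
\|U/\Lambda-b\|_1=\sum_v\left(\frac{U_v}{\Lambda}-b_v\right)+2\sum_v\max\left(0,\ b_v-\frac{U_v}{\Lambda}\right)\le\eta\beta+6\eta\beta=\frac7{15}<\frac12 . \qedhere
\]
\end{proof}

To apply the theorem to a program, we remove the negative entries and make the column sums equal.

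\begin{proof}[Proof of Lemma~\ref{lem:main}]
Write $A=A^+-A^-$, where $A^+$ and $A^-$ are the entrywise positive and negative parts, and put $H=dM$. Let $B$ have $2h+1$ rows and the columns
\[
\bigl(A_j^+,\ A_j^-,\ d-\|A_j\|_1\bigr)\ \text{ for each column $A_j$ of $A$},\qquad (e_i,\ e_i,\ d-2)\ \text{ for } i\in[h],\qquad (0,\ 0,\ d).
\]
These columns are distinct and nonnegative, and each sums to $d$. Let
\[
b=\bigl(H\one+a,\ \ H\one,\ \ d(M+hH)\bigr).
\]
We take the bloc election of $(B,b)$. A committee passes the test if $\|U/\Lambda-b\|_1<1/2$.

Suppose that $Ay=a$ with $y\ge0$ and $\|y\|_1\le M$. Then $y'=H\one-A^-y$ lies in $[0,H]^h$. Giving the first two kinds of columns the weights $y$ and $y'$ satisfies the first $2h$ equations of $Bz=b$. These columns contribute at most $d(M+hH)$ to the last row, and the column $(0,0,d)$ supplies the remainder. By Theorem~\ref{thm:bloc}, every $\EJR_\gamma$ committee passes.

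Suppose instead that the program is far. For any $z\ge0$, let $y$ and $y'$ be its weights on the first two kinds of columns. Then
\[
Ay-a=(A^+y+y'-H\one-a)-(A^-y+y'-H\one),
\]
and so $\|Bz-b\|_1\ge\|Ay-a\|_1\ge1/2$. Since $U/\Lambda$ has the form $Bz$ with $z\ge0$, no committee passes. This proves~(a).

The bounds on $k$ in~(b) follow from~\eqref{eq:k} and $\beta\le3d^2hM$. There are at most $k$ blocs, and hence at most $k^d$ parties. The ID of a candidate lists the $d$ blocs of its party and an index in $[k]$. The vector $U$ can be read from these IDs, and $b$, $L$ and the blocs depend only on the parameters. Grouping the candidates by the type of their party gives~(c). Under the assumptions of~(d), all numbers involved are polynomially bounded. We build the election by running through the sets of $d$ blocs and comparing their types with the columns of $B$. The test is the integer inequality $2\sum_v|3U_v-dL^3b_v|<dL^3$. Both need only a constant number of counters.
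\end{proof}

\subsection{Games on Claims}\label{sec:games}

A \emph{game of arity $q$} has a finite set $\Omega$ of states, a start state $\omega_0$, and a set of accepting states. Each non-accepting state has a possibly empty set of \emph{moves}. A move is a list of $q$ successor states, with repetitions allowed. We require the successor relation to be acyclic. A player repeatedly picks a move at the current state and is sent to a uniformly random entry of its list. The \emph{value} $V(\omega)$ is the largest probability of reaching an accepting state from $\omega$. Thus $V(\omega)=1$ at accepting states and $V(\omega)=0$ at other states without moves. At the remaining states, $V(\omega)$ is the maximum, over the moves, of the average value of the successors.

The \emph{program of the game} has one row for each state, and parameters $h=M=|\Omega|$, $d=2q$ and $a=e_{\omega_0}$. It has the column $e_\omega$ for each accepting state $\omega$. For each move $(\omega_1,\ldots,\omega_q)$ at a state $\omega$, it has the column $q\,e_\omega-\sum_{i}e_{\omega_i}$.

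\begin{lemma}\label{lem:game}
If $V(\omega_0)=1$, the program of the game is solvable. If $V(\omega_0)\le1/2$, it is far.
\end{lemma}

\begin{proof}
Suppose that $V(\omega_0)=1$. At each non-accepting state of value $1$, choose a move whose successors all have value $1$. Let $\pi(\omega)$ be the probability that the resulting play visits $\omega$. Give weight $\pi(\omega)/q$ to the column of the move chosen at $\omega$, and weight $\pi(\omega)$ to the column of each accepting state $\omega$. Row $\omega$ of $Ay$ is then $\pi(\omega)$ minus the probability of entering $\omega$ by a move. This is $1$ for $\omega_0$ and $0$ for every other state. The total weight is at most $|\Omega|$.

Suppose that $V(\omega_0)\le1/2$, and let $\phi=\one-V$. Its inner product with the column of an accepting state is $0$. Its inner product with the column of a move is $\sum_iV(\omega_i)-qV(\omega)\le0$. Since $\phi^\top a\ge1/2$, it satisfies~\eqref{eq:cert}.
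\end{proof}

In our games every state makes a claim, which is true or false.

\begin{lemma}\label{lem:claims}
Suppose that every play has at most $D$ moves, and that the states are labeled true or false so that
\begin{enumerate}
\item every accepting state is true;
\item every other true state has a move whose successors are all true; and
\item in every move at a false state, at most a $\delta$ fraction of the entries are true.
\end{enumerate}
Then true states have value $1$ and false states have value at most $\delta D$.
\end{lemma}

\begin{proof}
From a true state, the player can stay among true states until an accepting state is reached. From a false state, the player must reach a true state in order to be accepted. Each of the at most $D$ moves is the first to do so with probability at most $\delta$.
\end{proof}

\subsection{Applications to Circuits}\label{sec:circuits}

We can now prove Lemma~\ref{lem:circuits}, taking its two statements in turn.

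\paragraph{General circuits.}
Assume that $s\ge2$, put $r=\lceil\log_2s\rceil$, and assign distinct points $\bar1,\ldots,\bar s\in\{0,1\}^r$ to the gates. Let $\FF$ be the field with $q$ elements, where $q$ is the power of two in $[4rs,8rs)$, and fix $\theta\in\FF\setminus\{0,1\}$. Let $x_t$ be the value of gate $t$. Let $\chi_t$ be the multilinear polynomial that is $1$ at $\bar t$ and $0$ on the rest of $\{0,1\}^r$. For $0\le t\le s$, define $X_t=\sum_{i\le t}x_i\chi_i$.

If gate $t$ is the NAND of gates $i$ and $j$, put $G_t(\alpha,\alpha')=1-\alpha\alpha'$. If it is a constant, let $G_t$ be that constant and take $i=j=1$. In both cases,
\begin{equation}\label{eq:step}
X_t(w)=X_{t-1}(w)+\chi_t(w)\,G_t\bigl(X_{t-1}(\bar i),X_{t-1}(\bar j)\bigr)\qquad\text{for all }w\in\FF^r .
\end{equation}

The game has a state $(t,w,\nu)$ for all $0\le t\le s$, $w\in\FF^r$ and $\nu\in\FF$. This state is true if $X_t(w)=\nu$. The start state is $(s,\bar s,1)$, which is true exactly when the circuit outputs $1$. The accepting states are $(0,w,0)$, which are precisely the true states with $t=0$. States with $t=0$ have no moves.

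Consider a state $(t,w,\nu)$ with $t\ge1$. Let $\kappa\colon\FF\to\FF^r$ be the curve of degree at most $2$ with $\kappa(0)=w$, $\kappa(1)=\bar i$ and $\kappa(\theta)=\bar j$. The state has one move for each univariate polynomial $Q$ of degree at most $2r$ that satisfies
\begin{equation}\label{eq:move}
\nu=Q(0)+\chi_t(w)\,G_t\bigl(Q(1),Q(\theta)\bigr).
\end{equation}
The successors of this move are $(t-1,\kappa(\rho),Q(\rho))$ for $\rho\in\FF$.

The polynomial $Q^*=X_{t-1}\circ\kappa$ has degree at most $2r$. By~\eqref{eq:step}, it satisfies~\eqref{eq:move} if and only if the state is true. At a true state, $Q^*$ therefore gives a move with only true successors. At a false state, every permitted $Q$ differs from $Q^*$, so at most $2r$ entries of its move are true. By Lemma~\ref{lem:claims}, the start state has value $1$ if the output is $1$, and value at most $2rs/q\le1/2$ otherwise.

Now replace each move by a complete binary tree whose leaves are its $q$ successors. The root is the original state, and every other internal node is a new state with a single move. This preserves the values and reduces the arity to $2$. Lemma~\ref{lem:game} gives the required program, with $d=4$. Every state and move is described by $O(r)$ field elements, that is, by $O(\log^2s)$ bits. Condition~\eqref{eq:move} and the successors can be computed within the same space. Hence the program can be listed in space $O(\log^2s)$.

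\paragraph{Comparator circuits.}
Here no encoding is needed, because a comparator does not amplify errors: flipping one of its inputs flips exactly one of its outputs. Cut the wires into \emph{segments} at the gates, and let $x_\xi$ be the bit carried by segment $\xi$. The program has a row $(\xi,\alpha)$ for each segment $\xi$ and bit $\alpha$. The vector $a$ is the sum of $e_{\xi,x_\xi}$ over the initial segments, and $M$ is the number of gates plus the number of wires. There are two kinds of columns.
\begin{itemize}
\item For each gate with inputs $\xi,\xi'$, AND output $\zeta$ and OR output $\zeta'$, and for all bits $\alpha,\alpha'$, there is a column
$e_{\xi,\alpha}+e_{\xi',\alpha'}-e_{\zeta,\alpha\wedge\alpha'}-e_{\zeta',\alpha\vee\alpha'}$.
\item For each final segment $\xi$ and bit $\alpha$, there is a column $e_{\xi,\alpha}$, unless $\xi$ lies on the output wire and $\alpha=0$.
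\end{itemize}
This program has $d=4$ and is computable in logarithmic space.

If the output is $1$, give weight $1$ to the column of each gate and of each final segment that matches the actual bits. This solves $Ay=a$ with $\|y\|_1=M$.

If the output is $0$, define
\[
\phi(\xi,\alpha)=[\,\xi\text{ lies on the output wire}\,]-[\,\alpha\ne x_\xi\,],
\]
where brackets denote indicators. In the inner product of $\phi$ with a gate column, the first indicators cancel. What remains is the number of incorrect output bits minus the number of incorrect input bits, which is at most $0$. On a final column of any other wire, $\phi$ is at most $0$. The only final column of the output wire has an incorrect bit, so $\phi$ is $0$ there. Lastly, $\phi^\top a=1$. Thus $\phi$ satisfies~\eqref{eq:cert}, and the program is far. This proves Lemma~\ref{lem:circuits}. \qed

\section{Set Streaming Model}\label{sec:stream}

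In this section the algorithm knows $n$ and $k$. In each pass it sees the candidates in the same adversarial order, with each candidate $c$ given by its ID and the set $N_c$. After the last pass it outputs the IDs of a committee. A randomized algorithm must succeed with probability at least $2/3$ on every input.

\subsection{Warm-Up: An Upper Bound}

The Greedy Justified Candidate Rule~\cite{BP23} works through the levels $k,k-1,\ldots,1$. As in threshold algorithms for covering problems~\cite{CW16,MV19}, we can save passes by skipping levels. The charging argument below is that of~\cite{BP23}.

\begin{theorem}\label{thm:upper}
An $\EJR_\gamma$ committee can be found deterministically in $O(k^\gamma)$ passes, storing $O(n\log k)$ bits and $k$ IDs.
\end{theorem}

\begin{proof}
Let $\lambda_1=1$ and $\lambda_{i+1}=\lambda_i+\lceil\lambda_i^{1-\gamma}\rceil$, and call the terms that are at most $k$ \emph{levels}. An interval $[2^j,2^{j+1})$ contains at most $2^{j\gamma}+1$ levels, so there are $O(k^\gamma)$ in total. Start with $W$ empty and make one pass per level, in decreasing order. In the pass for level $\lambda$, add an arriving candidate $c\notin W$ if at least $\lambda n/k$ voters in $N_c$ currently have utility less than $\lambda$. The algorithm stores $W$ and the utilities.

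When a candidate is added, divide a charge of $1$ equally among those voters. Suppose that a voter is last charged at level $\lambda$. Then she is charged at most $\lambda$ times, and each charge is at most $k/(\lambda n)$. So each voter pays at most $k/n$, and $|W|\le k$.

Let $S$ be $\ell$-cohesive, and let $\lambda$ be the largest level with $\lambda\le\ell$. Then $\ell-\lambda<\lambda^{1-\gamma}\le\ell^{1-\gamma}$. If every member of $S$ ended with utility less than $\lambda$, one of their $\ell$ common candidates would be missing from $W$. But that candidate would have been added in the pass for $\lambda$.
\end{proof}

\subsection{The Lower Bound}

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ with the following property. For every $\gamma\in(0,1]$ there are infinitely many $k$ such that any randomized algorithm that finds an $\EJR_\gamma$ committee in at most $k^{c\gamma}$ passes needs more than $2^{k^{c\gamma}}$ bits of space. This holds for party-approval elections with $n=k$.
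\end{theorem}

\begin{proof}
Let $T$ be a large integer, and let $\FF$ be a field with $q$ elements, where $2T^2\le q<4T^2$. Take an instance of pointer chasing with $K=q^T$, and identify $[K]$ with the polynomials over $\FF$ of degree less than $T$. We build a game of arity $q$ that has few states, although it has many moves.

For $0\le t\le T$ and $w,\nu\in\FF$, there is a state $(t,w,\nu)$, which is true if the polynomial $x_t$ takes the value $\nu$ at $w$. There is also a start state, which is true if $x_T$ is odd as an element of $[K]$. The accepting states are the true states with $t=0$. The moves are as follows.
\begin{itemize}
\item The start state has a move for each odd $Q\in[K]$, with successors $(T,\rho,Q(\rho))$ for $\rho\in\FF$.
\item A state $(t,w,\nu)$ with $t\ge1$ has a move for each $Q\in[K]$ such that the polynomial $f_t(Q)$ takes the value $\nu$ at $w$. Its successors are $(t-1,\rho,Q(\rho))$ for $\rho\in\FF$.
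\end{itemize}
Let $Q^*$ be $x_T$ in the first case and $x_{t-1}$ in the second. The move for $Q^*$ is available exactly when the state is true, and all its successors are true. Any other $Q$ agrees with $Q^*$ on at most $T-1$ points, so at most $T-1$ entries of its move are true. A play has at most $T+1$ moves, and $(T+1)(T-1)/q<1/2$. By Lemmas~\ref{lem:claims} and~\ref{lem:game}, the program of this game is solvable if $x_T$ is odd and far if $x_T$ is even.

Apply Lemma~\ref{lem:main} to this program. Its parameters do not depend on $f_A$ or $f_B$, and they satisfy $d=2q$ and $h=M=(T+1)q^2+1$. Hence
\[
T\le k\le T^{C'/\gamma}
\]
for an absolute constant $C'$. Alice knows the columns that come from moves at states with odd $t$, and Bob knows all the other columns. These two sets of columns are disjoint, since the positive entry of a column identifies its state. By Lemma~\ref{lem:main}(c), Alice can generate the candidates for her columns, Bob can generate all the remaining candidates, and Bob can apply the test.

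Suppose that an algorithm uses $p\le T/2-1$ passes and $\mu\ge1$ bits of space. The players run it on Alice's candidates followed by Bob's, using public coins and sending the memory state at each handover. Bob then announces whether the resulting committee passes the test. This protocol has $2p\le T-2$ messages, uses at most $T\mu$ bits, and computes the parity of $x_T$ with probability at least $2/3$. By Theorem~\ref{thm:pc},
\[
T\mu\ge\Omega(q^T/T)-O(T^2\log q),
\]
so $\mu>2^T$ for large $T$. With $c=1/(2C')$ we have $k^{c\gamma}\le\sqrt T\le T/2-1$, which proves the theorem.
\end{proof}

In these instances, both $\log m$ and the length of an ID are $O(k\log k)$ by Lemma~\ref{lem:main}(b). The lower bound therefore applies to every algorithm whose space is polynomial in $n$, $k$ and the length of an ID. Together with Theorem~\ref{thm:upper}, it shows that the optimal number of passes for such algorithms is $k^{\Theta(\gamma)}$.

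\section{Conclusion}

We showed that the sequential nature of the known EJR rules is forced by the axiom. Any rule satisfying EJR (a) cannot run in $\NC$ or in polylogarithmic space unless $\cP\subseteq\polyL$, (b) is at least as hard to parallelize as stable marriage, and (c) needs $k^{\Omega(1)}$ passes over a stream of candidates unless its space is exponential in a power of $k$. The same is true when the guarantee $\ell$ is weakened to $\ell-\ell^{1-\gamma}$. Our construction needs a guarantee that is accurate for large $\ell$, so it does not apply to justified representation, which is the case $\ell=1$, or to constant-factor relaxations.

We have not shown hardness for $\cP$ under logarithmic-space reductions. The bloc election itself has polynomial size, so by Lemma~\ref{lem:main} this would follow from a logarithmic-space version of the first part of Lemma~\ref{lem:circuits}. In the streaming model we made no attempt to optimize the constant $c$, and determining the exponent of $k$ for exact EJR seems to call for a more economical construction.

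\end{document}
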